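\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}

\title[On the points at infinity of polynomial images]{On the points at infinity of polynomial images:\\ an elementary proof of connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fernando and Ueno showed that the image of a polynomial map $f:\R^n\to\R^m$ has a connected set of points at infinity in $\R\PP^m$. We give a one-page proof of their theorem by averaging over line segments. It uses only elementary analysis and polynomials in one variable, and it allows any convex subset of $\R^n$ as domain. With one further estimate it also yields their theorem on quasi-polynomial maps.
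\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Call $f:\R^n\to\R^m$ a \emph{polynomial map} when its components are real polynomials, and write $\deg(f)$ for the largest of their degrees. A \emph{regular map} is a quotient $g/h$, where $g:\R^n\to\R^m$ is a polynomial map and $h$ is a polynomial without zeros in $\R^n$. The images of such maps are the \emph{polynomial images} and the \emph{regular images} of $\R^n$.

The problem of deciding which sets arise in this way goes back to Gamboa, and its systematic study starts with the articles \cite{fg1,fg2} of Fernando and Gamboa. One side of the subject consists of explicit constructions, such as those of \cite{fgu} for convex polyhedra. The other side consists of necessary conditions. This note concerns one of the latter, found by Fernando and Ueno \cite{fu}.

\subsection{Main result}
Identify $y\in\R^m$ with $(1:y)\in\R\PP^m$ and put $\mathsf{H}_\infty:=\R\PP^m\setminus\R^m$. For any $S\subset\R^m$, its \emph{set of points at infinity} is $S_\infty:=\cl_{\R\PP^m}(S)\cap\mathsf{H}_\infty$, the closure being taken in the Euclidean topology.

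\begin{thm}\label{main}
Let $S:=f(K)$, where $f:\R^n\to\R^m$ is a polynomial map and $K\subset\R^n$ is convex. If $S$ is unbounded, then $S_\infty$ is non-empty and connected. In particular, this conclusion holds for $S=f(\R^n)$ whenever $f$ is not constant.
\end{thm}

The last assertion is the main theorem of Fernando and Ueno \cite[Thm.~1.1]{fu}. Allowing a convex domain, which need not be closed or semialgebraic, adds nothing to the length of our argument.

The only earlier proof that we know is the one in \cite{fu}, which builds on methods of Jelonek \cite{j1,j2}. For $n=2$ it complexifies $f$ and resolves its indeterminacy by blow-ups compatible with conjugation. Stein factorization is used to show that the preimage of the complex hyperplane at infinity is connected. Zariski's Main Theorem, Lefschetz duality and an analysis of the exceptional curves then transfer connectedness to the real points. Higher dimensions are reduced to $n=2$ through a curve selection lemma for rational paths. The proof below needs none of these tools and treats all $n$ at once.

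\subsection{Strategy of the proof and structure of the note}
If $S_\infty$ were disconnected, some continuous function $\varphi$ on $\R\PP^m$ would take both signs on $S_\infty$ without vanishing there. Two observations rule this out.
\begin{itemize}
\item By the intermediate value theorem, there are segments in $K$ over which $\varphi\circ f$ has average zero and at one end of which $|f|$ is as large as we wish.
\item The restrictions of $f$ to these segments have bounded degree. Hence a subsequence converges, outside finitely many parameter values, to a continuous path in $S_\infty$. The average of $\varphi$ along this path is zero, so $\varphi$ vanishes somewhere on it.
\end{itemize}
Restricting a polynomial map to a sequence of lines and extracting a normalized limit is a known device. Jelonek and Laso\'n use it in \cite[proof of Thm.~3.2]{jl} to cover the non-properness set by polynomial curves. They rescale the parameter and obtain a curve in affine space, whereas here the values are rescaled and the limit lies in $\mathsf{H}_\infty$. It is the choice of segments with zero average that turns this device into a proof of connectedness.

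Section~\ref{s2} contains the two observations. In Section~\ref{s3} we deduce Theorem~\ref{main}, and then the extension to quasi-polynomial maps \cite[Thm.~3.3]{fu}. Section~\ref{s4} shows by examples what each hypothesis is needed for. No result of the cited articles is used in the proofs.

\section{Preliminaries}\label{s2}

We write $|\cdot|$ for the Euclidean norm and $[x,y]$ for the segment with ends $x,y\in\R^n$. Polynomials and polynomial maps in one variable carry the norm $\|g\|:=\max_{0\leq t\leq1}|g(t)|$.

The set $S_\infty$ consists of the limits in $\R\PP^m$ of sequences $z_k\in S$ with $|z_k|\to\infty$. It is compact, and it is non-empty exactly when $S$ is unbounded. If it is disconnected, write $S_\infty=A\sqcup B$ with $A,B$ compact and non-empty, and fix a metric inducing the topology of $\R\PP^m$. Then
\begin{equation}\label{sep}
\varphi:=\dist(\cdot,A)-\dist(\cdot,B):\R\PP^m\to\R
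\end{equation}
is continuous, negative on $A$ and positive on $B$. In particular, it has no zero in $S_\infty$.

\subsection{Segments with zero average}

\begin{lem}\label{segment}
Let $\psi:\R^n\to\R$ be continuous and suppose $\psi(x)<0<\psi(y)$. Then there is an affine map $\sigma:[0,1]\to[x,y]$ such that $\sigma(0)\in\{x,y\}$ and $\int_0^1\psi(\sigma(t))\,dt=0$.
\end{lem}
\begin{proof}
The function $M(a,b):=\int_0^1\psi((1-t)a+tb)\,dt$ is continuous and symmetric, and $M(x,x)<0<M(y,y)$. If $M(x,y)\geq0$, then $M(x,\cdot)$ has a zero in $[x,y]$ by the intermediate value theorem. Otherwise $M(y,x)<0$, and $M(y,\cdot)$ has a zero in $[x,y]$. Either way, $M(a,b)=0$ for some $a\in\{x,y\}$ and $b\in[x,y]$. Take $\sigma(t):=(1-t)a+tb$.
\end{proof}

\subsection{Limits of paths of bounded degree}
For Theorem~\ref{main} the next lemma is needed only with $h_k=1$.

\begin{lem}\label{limit}
Let $S\subset\R^m$ and let $\alpha_k:=g_k/h_k:[0,1]\to S$ be a sequence of paths, where the $g_k$ are polynomial maps of degree at most a fixed $d$, the $h_k$ are polynomials without zeros in $[0,1]$, and $\|g_k\|/\|h_k\|\to\infty$. Let $\varphi:\R\PP^m\to\R$ be a continuous function with $\int_0^1\varphi(\alpha_k(t))\,dt=0$ for all $k$. Then $\varphi$ has a zero in $S_\infty$.
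\end{lem}
\begin{proof}
Dividing $g_k$ and $h_k$ by $\|g_k\|$, which is non-zero for large $k$, we may suppose $\|g_k\|=1$ and $\|h_k\|\to0$. The $g_k$ lie in a finite-dimensional space, so after passing to a subsequence they converge to a polynomial map $g\neq0$. Write $g=c\,\tilde g$, where $c\in\R[t]$ is a greatest common divisor of the components of $g$. The components of $\tilde g$ have no common root, so
$$
\gamma:[0,1]\to\mathsf{H}_\infty,\quad t\mapsto(0:\tilde g(t))
$$
is well defined and continuous. If $t\in[0,1]$ is not one of the finitely many roots of $c$, then
$$
\alpha_k(t)=(h_k(t):g_k(t))\longrightarrow(0:g(t))=\gamma(t),
$$
so $\gamma(t)\in S_\infty$. Since $S_\infty$ is closed, $\gamma([0,1])\subset S_\infty$. As $\varphi$ is bounded, dominated convergence gives $\int_0^1\varphi(\gamma(t))\,dt=0$. Hence the continuous function $\varphi\circ\gamma$ has a zero.
\end{proof}

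\section{Connectedness of the set of points at infinity}\label{s3}

\subsection{Proof of Theorem \ref{main}}
A non-constant polynomial is unbounded on $\R^n$, so it suffices to prove the first assertion. As $S$ is unbounded, $S_\infty\neq\varnothing$. Suppose that $S_\infty$ is disconnected and take $A,B,\varphi$ as in \eqref{sep}.

Choose $x_k,y_k\in K$ such that $f(x_k)$ tends to a point of $A$ and $f(y_k)$ tends to a point of $B$. After discarding finitely many terms, $\varphi(f(x_k))<0<\varphi(f(y_k))$. Lemma~\ref{segment}, applied to $\varphi\circ f$, gives affine maps $\sigma_k:[0,1]\to[x_k,y_k]\subset K$ such that the polynomial paths $g_k:=f\circ\sigma_k:[0,1]\to S$ satisfy
$$
\int_0^1\varphi(g_k(t))\,dt=0\quad\text{and}\quad\|g_k\|\geq|g_k(0)|\geq\min\{|f(x_k)|,|f(y_k)|\}\longrightarrow\infty.
$$
Since $\deg(g_k)\leq\deg(f)$, Lemma~\ref{limit} with $h_k=1$ shows that $\varphi$ has a zero in $S_\infty$. This is a contradiction.\qed

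\subsection{Quasi-polynomial maps}
If $g$ is a polynomial or a polynomial map of degree $d$, let $g^*$ be its homogeneous part of degree $d$. Thus components of $g$ of smaller degree give zero components of $g^*$.

\begin{defn}\label{qp}
A regular map $f:\R^n\to\R^m$ is \emph{quasi-polynomial} if it can be written as $f=g/h$, with $g$ a polynomial map and $h$ a polynomial without zeros in $\R^n$, in such a way that
\begin{itemize}
\item[(Q1)] $d:=\deg(g)>\delta:=\deg(h)$,
\item[(Q2)] $g^*$ and $h^*$ have no common zero in $\R^n\setminus\{0\}$.
\end{itemize}
\end{defn}

\begin{remark}
This is the class introduced in \cite[Def.~3.1]{fu}, described in affine terms. Let $G$ and $H$ be the homogenizations of $g$ and $h$ in degrees $d$ and $\delta$, with respect to a new variable $x_0$. The definition in \cite{fu} asks for (Q1) and for
\begin{itemize}
\item[(Q2$'$)] $H$ vanishes at no real indeterminacy point of the rational map $(x_0^{d-\delta}H:G)$.
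\end{itemize}
Each of the three conditions survives the cancellation of a factor common to $h$ and all components of $g$, so suppose that there is no such factor. The indeterminacy points are then the common zeros of $x_0^{d-\delta}H$ and $G$, and (Q2$'$) says that $H$ and $G$ have no common zero in $\R\PP^n$. Every real zero of $H$ has the form $(0:u)$, and we have $H(0,u)=h^*(u)$ and $G(0,u)=g^*(u)$. Hence (Q2$'$) is equivalent to (Q2).
\end{remark}

\begin{thm}[{Fernando--Ueno \cite[Thm.~3.3]{fu}}]\label{quasi}
If $f:\R^n\to\R^m$ is quasi-polynomial and $S:=f(\R^n)$, then $S_\infty$ is non-empty and connected.
\end{thm}
\begin{proof}
Write $f=g/h$ as in Definition~\ref{qp}. We argue as before, choosing $|x_k|=|y_k|$ in order to control the denominator.

\smallskip
\noindent{\bf Step 1.} \emph{Choice of the sequences.} Fix a unit vector $v$ with $g^*(v)\neq0$. By (Q1),
$$
f(rv)=(r^{-d}h(rv):r^{-d}g(rv))\longrightarrow q:=(0:g^*(v))\quad\text{as }r\to+\infty,
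$$
so $q\in S_\infty$. Suppose that $S_\infty$ is disconnected and take $A,B,\varphi$ as in \eqref{sep}, with $q\in B$. Choose $x_k\in\R^n$ such that $f(x_k)$ tends to a point of $A$. Then $|f(x_k)|\to\infty$, and so $r_k:=|x_k|\to\infty$ because $f$ is continuous on $\R^n$. Put $y_k:=r_kv$. Passing to a subsequence, we may suppose that $r_k\geq1$, that $\varphi(f(x_k))<0<\varphi(f(y_k))$, and that $x_k/r_k$ tends to a unit vector $u$.

\smallskip
\noindent{\bf Step 2.} \emph{Growth of the numerator.} We claim that
\begin{equation}\label{growth}
r_k^{-\delta}\min\{|g(x_k)|,|g(y_k)|\}\longrightarrow\infty.
\end{equation}
Indeed, $r_k^{-d}g(y_k)\to g^*(v)\neq0$ and $d>\delta$, so $r_k^{-\delta}|g(y_k)|\to\infty$. The same reasoning applies to $x_k$ if $g^*(u)\neq0$. If $g^*(u)=0$, then $r_k^{-\delta}h(x_k)\to h^*(u)\neq0$ by (Q2), and therefore
$$
r_k^{-\delta}|g(x_k)|=|f(x_k)|\cdot r_k^{-\delta}|h(x_k)|\longrightarrow\infty.
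$$

\smallskip
\noindent{\bf Step 3.} \emph{Conclusion.} Let $\sigma_k:[0,1]\to[x_k,y_k]$ be given by Lemma~\ref{segment} for $\varphi\circ f$, and put $g_k:=g\circ\sigma_k$ and $h_k:=h\circ\sigma_k$. The segment $[x_k,y_k]$ lies in the ball $\{|x|\leq r_k\}$, so $\|h_k\|\leq Cr_k^\delta$, where $C$ is the sum of the absolute values of the coefficients of $h$. Moreover $\|g_k\|\geq\min\{|g(x_k)|,|g(y_k)|\}$, so $\|g_k\|/\|h_k\|\to\infty$ by \eqref{growth}. Lemma~\ref{limit}, applied to the paths $g_k/h_k=f\circ\sigma_k$, gives a zero of $\varphi$ in $S_\infty$. This is a contradiction.
\end{proof}

\section{Examples on the role of the hypotheses}\label{s4}

Let $P:=\{(0:1:0),(0:0:1)\}\subset\R\PP^2$ be the disconnected set formed by the points at infinity of the two coordinate axes.

\begin{examples}[Theorem~\ref{main}]
(i) Convexity keeps the segments inside $K$, and star-shaped sets would not do. The set $K:=\{xy=0\}\subset\R^2$ is its own image under the identity, and $K_\infty=P$.

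(ii) The bound on the degree provides the compactness in Lemma~\ref{limit}, and analytic maps would not do. The image $S$ of $\R\to\R^2$, $t\mapsto(e^t,e^{-t})$, has $S_\infty=P$.

(iii) Projective space enters when the factor $c$, which may change sign, is cancelled in Lemma~\ref{limit}. If $\R^m$ is compactified by the sphere of oriented directions instead, the statement fails already for the identity map of $\R$.
\end{examples}

\begin{examples}[Theorem~\ref{quasi}]
(i) Condition (Q1) alone is not sufficient, as \cite[Ex.~4.1(i)]{fu} shows. The polynomial $w:=(xy-1)^2+x^2$ maps $\R^2$ onto $(0,+\infty)$. The pair $g:=(w^2,1)$, $h:=w$ satisfies (Q1), but the image of $g/h$ is $S=\{(a,b):a>0,\ ab=1\}$, and $S_\infty=P$.

(ii) Condition (Q2) alone is not sufficient either. It holds for $g:=(x^4,y^4)$ and $h:=1+x^2y^2$. The image $S$ of $g/h$ contains both non-negative half-axes and lies in $\{(a,b):0\leq ab\leq1\}$, so again $S_\infty=P$.
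\end{examples}

\begin{thebibliography}{FGU}

\bibitem[FG1]{fg1} J.F. Fernando, J.M. Gamboa: Polynomial images of $\R^n$. \emph{J. Pure Appl. Algebra} {\bf 179} (2003), no. 3, 241--254.

\bibitem[FG2]{fg2} J.F. Fernando, J.M. Gamboa: Polynomial and regular images of $\R^n$. \emph{Israel J. Math.} {\bf 153} (2006), 61--92.

\bibitem[FGU]{fgu} J.F. Fernando, J.M. Gamboa, C. Ueno: Unbounded convex polyhedra as polynomial images of Euclidean spaces. arXiv:2401.12558.

\bibitem[FU]{fu} J.F. Fernando, C. Ueno: On the set of points at infinity of a polynomial image of $\R^n$. \emph{Discrete Comput. Geom.} {\bf 52} (2014), 583--611. Numbering as in arXiv:1212.1811.

\bibitem[J1]{j1} Z. Jelonek: Testing sets for properness of polynomial mappings. \emph{Math. Ann.} {\bf 315} (1999), 1--35.

\bibitem[J2]{j2} Z. Jelonek: Geometry of real polynomial mappings. \emph{Math. Z.} {\bf 239} (2002), 321--333.

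\bibitem[JL]{jl} Z. Jelonek, M. Laso\'n: Quantitative properties of the non-properness set of a polynomial map. \emph{Manuscripta Math.} {\bf 156} (2018), 383--397. Numbering as in arXiv:1411.5011.

\end{thebibliography}

\end{document}
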